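\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\LM}{\textsc{Learn-Median}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Learning-Augmented $k$-median via Multiplicative Counters:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hebbar, Ge, Kumar and Panigrahi study a learner that must choose $k$ centers for a $k$-median instance before seeing it, using only points of earlier instances. They prove that an efficient learner can compete with the best fixed centers in hindsight, with sublinear regret and competitive ratio $O(1)$ (randomized) or $O(k)$ (deterministic). We give a short, elementary proof of this theorem, which also lowers both regret bounds by a factor of $k$. The learner keeps one integer counter per point. The analysis treats each optimal center separately: it substitutes the nearest point seen so far, and changes the substitute only when the distance to the center falls to a smaller dyadic scale.
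\end{abstract}

\section{Introduction}

A learning-augmented algorithm uses experience with earlier inputs to do well on the next one. Hebbar, Ge, Kumar and Panigrahi~\cite{HGKP} formalized this as an online learning problem. Instances of $k$-median arrive one at a time. The learner commits to a solution before each arrival, and then pays the approximation ratio of that solution. Their main theorem says that an efficient learner can do nearly as well as the best fixed solution.

The central difficulty is that the metric space is revealed along with the instances. The best fixed centers may appear late, or never. In~\cite{HGKP} this is handled by mirror descent with a changing hyperbolic entropy regularizer, which is compared against the $1$-medians of buckets of geometrically growing weight. This paper addresses the following question:
\begin{quote}
\emph{How much is needed, beyond an ordinary experts algorithm, to compete with centers that have not been revealed?}
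\end{quote}
We show that one application of the triangle inequality per distance scale is enough.

\subsection{Our Contributions}

\head{Problem Model and Definition.}
We use the \LM{} model of~\cite{HGKP}. Let $(V,d)$ be a finite metric space, scaled so that its smallest nonzero distance is $1$, and let $\Delta$ be its diameter. The input is an arbitrary fixed sequence $V_0,V_1,\dots,V_T\subseteq V$, where $T\ge2$ and each $V_t$ has at least $k+1$ points. In round $t\ge1$, the algorithm picks a set $Y_t$ of $k$ points from $V_0\cup\dots\cup V_{t-1}$, and then receives $V_t$. It knows the distances between the points it has received, but is not told $V$, $|V|$, $\Delta$ or $T$. Write
\[
D(Y,x)=\min_{c\in Y}d(x,c),\qquad
\Cost_t(Y)=\sum_{x\in V_t}D(Y,x),\qquad
\rho(Y,V_t)=\frac{\Cost_t(Y)}{\OPT_t},
\]
where $\OPT_t$ is the minimum of $\Cost_t$ over all $k$-subsets of $V$.

\head{Our Results.}
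We prove the following.

\begin{theorem}\label{thm:main}
There are polynomial-time algorithms for \LM{} with the following guarantees for every $k$-subset $Y^*\subseteq V$. A deterministic algorithm achieves
\[
\sum_{t=1}^T\rho(Y_t,V_t)\le O(k)\cdot\sum_{t=1}^T\rho(Y^*,V_t)+O\big(k^3\Delta\sqrt T\,\log T\,\log(kT)\big),
\]
and a randomized algorithm achieves
\[
\sum_{t=1}^T\E[\rho(Y_t,V_t)]\le O(1)\cdot\sum_{t=1}^T\rho(Y^*,V_t)+O\big(k^2\Delta\sqrt T\,\log T\,\log(kT)\big).
\]
Apart from computing one approximate offline clustering of each $V_t$, both use $O(k^2T^3)$ arithmetic operations.
\end{theorem}

The main result of~\cite{HGKP}, stated in their equations (1) and (2), has $k^4$ and $k^3$ in the two additive terms, with the same running time. It therefore follows from Theorem~\ref{thm:main}. Beyond textbook facts, the only result we use without proof is a constant-factor approximation for offline $k$-median, which~\cite{HGKP} also uses.

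\head{Our Techniques.}
We keep the three stages of~\cite{HGKP}: compress each instance to $k$ weighted points, learn a fractional solution, and round it. Most of their analysis concerns the second stage, which we replace entirely.
\begin{itemize}
\item[-] We define the fractional cost by its dual formula. The comparison with $Y^*$ then splits into $k$ separate comparisons, one for each center.
\item[-] The learner multiplies each counter by a factor close to $1$, rounds down, and adds $1$. The counters stay between $1$ and $kt^2$, and a telescoping sum bounds the regret on every time interval. No regularizer, Bregman divergence or projection is involved.
\item[-] For a center $c\in Y^*$, let $v$ be the nearest point seen so far. Until the distance from $c$ to the seen points halves, each arriving point $x$ has $d(x,c)\ge d(v,c)/2$, and hence $d(x,v)\le3d(x,c)$. This observation replaces the weight buckets and the estimates on their $1$-medians.
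\end{itemize}
Each center pays only for its own $O(\log T)$ phases. In~\cite{HGKP}, the whole solution pays for each of $O(k\log T)$ phases, and this difference is the factor $k$ that we save. In the third stage, a single counting inequality serves both rounding algorithms.

\subsection{Related Work}

The closest work is~\cite{HGKP}, which contains the only earlier proof that we know of. We take from it the reduction of Section~\ref{sec:reduction}, the plan of comparing with already revealed points over logarithmically many phases, and the extension of rounding guarantees to unseen points. We prove all that we use of these. For a metric space known in advance, Fotakis, Piliouras and Skoulakis~\cite{FPS} had combined multiplicative weights on dual subgradients with deterministic and randomized rounding. Our gains $g_t$ are, up to sign, the subgradients used in both papers.

The counter update is assembled from known parts. The linear factor is that of Prod~\cite{CMS}, applied to excess gains as in~\cite{GSE}. Adding $1$ is a form of fixed share~\cite{HW}. Interval regret of fixed share is studied in~\cite{CGLS}, and growing sets of experts in~\cite{SJKC,MM}.

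The rounding ideas are also known. Filtering is taken from Charikar, Guha, Tardos and Shmoys~\cite{CGTS}, and our deterministic rounding is that of~\cite{FPS,HGKP}. For randomized rounding, those two papers follow the matching scheme of Charikar and Li~\cite{CL}. We instead combine the two-coloring of nearest-neighbor trees from~\cite{CGTS} with systematic sampling~\cite{Madow}. Our contribution is the center-by-center comparison in Lemma~\ref{lem:unseen} and Theorem~\ref{thm:fractional}, which shows that these standard tools suffice.

\head{Outline of the paper.}
Sections~\ref{sec:reduction}, \ref{sec:fractional} and~\ref{sec:rounding} treat the three stages in order. Section~\ref{sec:final} combines them to prove Theorem~\ref{thm:main}.

\section{Reduction to Bounded Instances}\label{sec:reduction}

We first replace each instance by $k$ weighted points. We will twice use the following fact: if $v$ is a point of a set $P$ nearest to $x\in V$, then
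\begin{equation}\label{eq:nearest}
d(v,p)\le d(v,x)+d(x,p)\le 2d(x,p)\qquad\text{for all }p\in P.
\end{equation}

Given a finite metric space $P$ with at least $k$ points, the deterministic polynomial-time algorithm of~\cite{CGTS} finds a $k$-subset of $P$ whose $k$-median cost on $P$ is at most $20/3$ times the minimum over such subsets. For $t\ge0$, let $R_t$ be its output on $V_t$, and let $A_t=\Cost_t(R_t)$. By~\eqref{eq:nearest}, moving optimal centers to their nearest points in $V_t$ at most doubles their cost. Thus
\[
\OPT_t\le A_t\le\gamma\,\OPT_t,\qquad\text{where }\gamma=40/3.
\]
Assign each point of $V_t$ to a nearest point of $R_t$. For $x\in R_t$, let $w_t(x)$ be the number of points assigned to $x$, divided by $A_t$. The loss of a solution on the bounded instance is
\[
\ell_t(Y)=\sum_{x\in R_t}w_t(x)\,D(Y,x).
\]

\begin{lemma}\label{lem:reduction}
The weights $w_t(x)$ sum to at most $k+1$. For every $k$-subset $Y\subseteq V$,
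\[
\rho(Y,V_t)\le\gamma\,(\ell_t(Y)+1)\qquad\text{and}\qquad \ell_t(Y)\le2\rho(Y,V_t).
\]
\end{lemma}
\begin{proof}
Each point of $V_t\setminus R_t$ contributes at least $1$ to $A_t$, so the total weight is $|V_t|/A_t\le|V_t|/(|V_t|-k)\le k+1$. The assignment moves the points of $V_t$ a total distance of $A_t$, so the triangle inequality gives $|\Cost_t(Y)/A_t-\ell_t(Y)|\le1$. Both bounds now follow from $\OPT_t\le A_t\le\gamma\,\OPT_t$ and $\rho(Y,V_t)\ge1$.
\end{proof}

\section{Fractional Algorithm via Multiplicative Counters}\label{sec:fractional}

\head{Fractional solutions.}
A fractional solution on $X\subseteq V$ is a function $y:X\to\mathbb R_{\ge0}$ of total mass $k$. Writing $a_+=\max\{a,0\}$, we define the connection cost of any $x\in V$ by
\begin{equation}\label{eq:dual}
D(y,x)=\max_{r\ge0}\Big\{r-\sum_{v\in X}y(v)\,\big(r-d(x,v)\big)_+\Big\}\ \ge\ 0.
\end{equation}
This is the LP dual of the usual fractional assignment cost, but we only need the formula. The expression in braces has right derivative $1-y(\{v:d(x,v)\le r\})$. It is therefore maximized at the smallest radius $M(y,x)\le\Delta$ for which the closed ball around $x$ has mass at least $1$. We set $\ell_t(y)=\sum_{x\in R_t}w_t(x)D(y,x)$.

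\head{The algorithm.}
The points used in round $t$ are $X_t=R_0\cup\dots\cup R_{t-1}$, so $|X_t|\le kt$. Algorithm~\ref{alg} keeps a counter $u_t(v)$ for each of them, and spreads mass in proportion to the counters. The gain $g_t(v)$ measures how much the arriving points would save by using $v$, relative to their radii $M(y_t,x)$. Gains are unchanged when the metric is rescaled, so the algorithm need not know the smallest distance.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Multiplicative counters}\label{alg}
Set $G_0=1$, and $u_1(v)=1$ for all $v\in R_0$.\;
\For{$t=1,2,\dots$}{
Play $y_t=k\,u_t/U_t$, where $U_t=\sum_{v\in X_t}u_t(v)$.\;
Receive $R_t$ and $w_t$. For $x\in R_t$, let $M_t(x)=M(y_t,x)$.\;
\textbf{Gains:} For $v\in X_t$, let
\[
g_t(v)=\sum_{x\in R_t}w_t(x)\big(M_t(x)-d(x,v)\big)_+,
\qquad\text{and let}\qquad
\bar g_t=\frac1{U_t}\sum_{v\in X_t}u_t(v)\,g_t(v).
\]\;
\textbf{Scale:} Let $G_t=\max\{G_{t-1},\max_{v\in X_t}g_t(v)\}$ and $b_t=2G_t\sqrt t$.\;
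\textbf{Update:} Set $u_{t+1}(v)=1$ for $v\in R_t\setminus X_t$. For $v\in X_t$, set
\[
u_{t+1}(v)=1+\big\lfloor u_t(v)\,(1+z_t(v))\big\rfloor,
\qquad\text{where}\qquad
z_t(v)=\frac{g_t(v)-\bar g_t}{b_t}.
\]\;
}
\end{algorithm}

\head{Analysis.}
Let $G=(k+1)\Delta$ and $L=\ln(k(T+1)^2)\ge1$. By Lemma~\ref{lem:reduction}, we have $0\le g_t(v)\le G_t\le G$. We first show that, on any interval, an available point gains little more than the average.

\begin{lemma}\label{lem:interval}
For all $1\le s\le e\le T$ and $v\in X_s$, we have
$\sum_{t=s}^e(g_t(v)-\bar g_t)\le3GL\sqrt T$.
\end{lemma}
\begin{proof}
Since $|z_t|\le1/(2\sqrt t)\le 1/2$, every counter is at least $1$. Since $\sum_{p\in X_t}u_t(p)z_t(p)=0$, we have $U_{t+1}\le U_t+|X_{t+1}|$, and so $U_t\le kt^2$ by induction. Hence $0\le\ln u_t(v)\le L$ for $s\le t\le T+1$.

The update gives $1+z_t(v)\le u_{t+1}(v)/u_t(v)$, and $z\le\ln(1+z)+z^2$ holds for $|z|\le1/2$. With $b_0=0$, the sequence $b_t$ is nondecreasing. Therefore
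\[
g_t(v)-\bar g_t=b_tz_t(v)
\le b_t\ln\frac{u_{t+1}(v)}{u_t(v)}+\frac{b_t}{4t}
\le b_t\ln u_{t+1}(v)-b_{t-1}\ln u_t(v)+\frac{G}{2\sqrt t}.
\]
The sum over $s\le t\le e$ telescopes to at most $b_eL+G\sqrt T\le3GL\sqrt T$.
\end{proof}

The key step extends this bound to every point $c\in V$, revealed or not, at the price of tripling its distances. Define
\[
h_t(c)=\sum_{x\in R_t}w_t(x)\big(M_t(x)-3d(x,c)\big)_+
\qquad\text{and}\qquad
H=6GL\sqrt T\,\log_2(2T).
\]

\begin{lemma}\label{lem:unseen}
For every $c\in V$, we have $\sum_{t=1}^T(h_t(c)-\bar g_t)\le H$.
\end{lemma}
\begin{proof}
The numbers $a_t=\max\{D(X_t,c),\Delta/T\}$ are nonincreasing and lie in $[\Delta/T,\Delta]$. Grouping the rounds by the value of $\lfloor\log_2(\Delta/a_t)\rfloor$ divides them into at most $\log_2(2T)$ intervals, which we call phases.

Fix a phase $[s,e]$, so that $a_s\le2a_e$, and let $v$ be a point of $X_s$ nearest to $c$. If $s\le t<e$ and $x\in R_t$, then $x\in X_e$, and so $a_e\le d(x,c)+\Delta/T$. It follows that
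\[
d(x,v)\le d(x,c)+a_s\le3d(x,c)+2\Delta/T.
\]
Thus $h_t(c)\le g_t(v)+2G/T$ in every round of the phase except possibly the last. In the last round, $h_e(c)\le G\le g_e(v)+G$. By Lemma~\ref{lem:interval}, the phase contributes at most $3GL\sqrt T+3G\le6GL\sqrt T$ to the sum.
\end{proof}

It remains to add up over the centers of a fixed solution.

\begin{theorem}\label{thm:fractional}
For every $k$-subset $Y^*\subseteq V$, we have
$\sum_{t=1}^T\ell_t(y_t)\le3\sum_{t=1}^T\ell_t(Y^*)+kH$.
\end{theorem}
\begin{proof}
For $x\in R_t$, considering the center of $Y^*$ nearest to $x$ shows that
\[
M_t(x)\le3D(Y^*,x)+\sum_{c\in Y^*}\big(M_t(x)-3d(x,c)\big)_+.
\]
The maximum defining $D(y_t,x)$ in~\eqref{eq:dual} is attained at $r=M_t(x)$, so
\[
\ell_t(y_t)=\sum_{x\in R_t}w_t(x)M_t(x)-k\bar g_t
\le3\ell_t(Y^*)+\sum_{c\in Y^*}\big(h_t(c)-\bar g_t\big).
\]
Sum over $t$, and apply Lemma~\ref{lem:unseen} to each $c\in Y^*$.
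\end{proof}

\section{Integral Solutions via Filtering and Two-Coloring}\label{sec:rounding}

We must round before the next instance arrives, so the guarantee has to cover every point of $V$.

\begin{lemma}\label{lem:rounding}
Let $y$ be a fractional solution on $X$, where $|X|\ge k$. From $y$ and the distances within $X$, one can compute each of the following in $O(|X|^2)$ operations:
\begin{enumerate}
\item[(a)] a deterministic $k$-subset $Y\subseteq X$ with $D(Y,x)\le(4k+5)\,D(y,x)$ for all $x\in V$;
\item[(b)] a random $k$-subset $Y\subseteq X$ with $\E[D(Y,x)]\le17\,D(y,x)$ for all $x\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find at most $k$ centers, since adding centers increases no distance. Write $f(x)=D(y,x)$ and $B(x,r)=\{v\in X:d(x,v)<r\}$. By~\eqref{eq:dual},
\begin{equation}\label{eq:ball}
f(x)\ge r\,\big(1-y(B(x,r))\big)\qquad\text{for all }r\ge0.
\end{equation}

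\head{Filtering.}
Fix $\lambda>0$ and start with $S=\varnothing$. Scan $X$ in nondecreasing order of $f$, adding $v$ to $S$ if $S$ is empty or $D(S,v)>\lambda f(v)$. Distinct points $i,j\in S$ then satisfy $d(i,j)>\lambda\max\{f(i),f(j)\}$. Also, every $v\in X$ has some $i\in S$ with $f(i)\le f(v)$ and $d(v,i)\le\lambda f(v)$.

Now let $x\in V$, and let $v$ be a point of $X$ nearest to $x$. Taking $r=d(x,v)$ in~\eqref{eq:ball} gives $d(x,v)\le f(x)$. The value of~\eqref{eq:dual} is nondecreasing in the distances and doubles when they all double, so~\eqref{eq:nearest} gives $f(v)\le2f(x)$. Hence there is some $i\in S$ with
\begin{equation}\label{eq:cover}
f(i)\le2f(x)\qquad\text{and}\qquad d(x,i)\le(2\lambda+1)f(x).
\end{equation}
If $|S|\le k$, we output $S$ and lose a factor of at most $2\lambda+1$.

Suppose that $|S|>k$. For $i\in S$, let $\delta_i=D(S\setminus\{i\},i)$ and $q_i=2f(i)/\delta_i$, so that $q_i<2/\lambda$. The balls $B(i,\delta_i/2)$ are disjoint, and by~\eqref{eq:ball} each has mass at least $1-q_i$. As the total mass is $k$,
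\begin{equation}\label{eq:count}
\sum_{i\in S}q_i\ge|S|-k.
\end{equation}

\head{Deterministic Rounding.}
Take $\lambda=2k+2$. If $|S|>k$, then~\eqref{eq:count} gives $|S|-k<|S|/(k+1)$. This means $|S|<k+1$, a contradiction. So $|S|\le k$, which proves (a).

\head{Randomized Rounding.}
Take $\lambda=4$, and assume $|S|>k$. Properly two-color a minimum spanning tree of $S$. By the cut property, each $i\in S$ has a tree neighbor at distance $\delta_i$, and this neighbor has the other color. By~\eqref{eq:count}, some color class $C$ satisfies $\sum_{i\in C}2q_i\ge|S|-k$.

Starting at $0$, lay half-open intervals of lengths $2q_i<1$ end to end, one for each $i\in C$. Draw $\theta$ uniformly from $[0,1)$, and delete $i$ from $S$ if its interval meets $\theta+\mathbb Z$. Let $Y$ be the set of survivors. The intervals cover $[0,|S|-k)$ and each contains at most one point of $\theta+\mathbb Z$, so $|Y|\le k$. A point $i\in C$ is deleted with probability $2q_i$, and the other color class always survives. Thus $\E[D(Y,i)]\le2q_i\delta_i=4f(i)$ for every $i\in S$. With $i$ as in~\eqref{eq:cover},
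\[
\E[D(Y,x)]\le d(x,i)+4f(i)\le9f(x)+8f(x),
\]
which proves (b).

For the running time, each radius $M(y,v)$ is a weighted quantile, so linear-time selection yields $f(v)$ in $O(|X|)$ operations. The scan and the spanning tree take $O(|X|^2)$ operations.
\end{proof}

\section{Final Bounds}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg}, and obtain $Y_t\subseteq X_t$ by rounding $y_t$ with Lemma~\ref{lem:rounding}. The vectors $y_t$ do not depend on the outcomes of the rounding. Thus $\E[\ell_t(Y_t)]\le\kappa\,\ell_t(y_t)$, where $\kappa=4k+5$ in the deterministic case and $\kappa=17$ in the randomized case. Lemma~\ref{lem:reduction}, Theorem~\ref{thm:fractional} and the bound $\rho(Y^*,V_t)\ge1$ give
\begin{align*}
\sum_{t=1}^T\E[\rho(Y_t,V_t)]
&\le\gamma T+\gamma\kappa\Big(3\sum_{t=1}^T\ell_t(Y^*)+kH\Big)\\
&\le\gamma(6\kappa+1)\sum_{t=1}^T\rho(Y^*,V_t)+\gamma\kappa\,kH.
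\end{align*}
Since $kH=O(k^2\Delta\sqrt T\log T\log(kT))$, both guarantees follow.

Outside the reduction, round $t$ takes $O(|X_t|^2)=O(k^2t^2)$ operations, for a total of $O(k^2T^3)$. The counters are integers of size at most $kt^2$, so they need only $O(\log(kT))$ bits each.
\end{proof}

\section{Closing Remarks}

The growth of the metric space affects the learning analysis only through the number of counters and through Lemma~\ref{lem:unseen}. That lemma uses nothing about the learner except its regret on intervals, so any experts algorithm with the guarantee of Lemma~\ref{lem:interval} could replace the counters. We have not revisited the lower bounds of~\cite{HGKP}. One of them shows that a constant competitive ratio forces an additive term of $\Omega(k\Delta)$, and closing the gap between that bound and Theorem~\ref{thm:main} is a natural next question.

\end{document}
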